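\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rema}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cox}{\hfill\rule{6pt}{6pt}\vskip 4mm}

\title{Short proofs of stability and instability for a growth process
with nearest-neighbour interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles are deposited one by one on a cycle, and a site is chosen with
probability proportional to $\beta^{u}$, where $u$ counts the particles in its
neighbourhood. Shcherbakov and Volkov proved three theorems on the differences
of heights in this process. We give short proofs of all three. One exact
identity decides stability both without interaction and with symmetric
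interaction, for all $\beta\ne1$. With asymmetric interaction and $\beta>1$,
a convexity inequality shows that the differences escape at linear speed, and
their spiral motion on three sites follows from this.
\end{abstract}

\noindent{\bf Keywords:} Cooperative sequential adsorption, interacting urns,
Lyapunov function, transience, localisation.

\noindent{\bf Subject classification:} primary 60J10; secondary 60G42, 60K35.

\section{Introduction}

\subsection{The model}

Let $N\ge2$ and $\beta>0$. Write $n=N+1$ and place the sites $1,\dots,n$ on a
cycle, so that indices are read modulo $n$. Each site $i$ has a neighbourhood
$U_i$, given by one of the following rules:
\begin{itemize}
\item[{\bf (A1)}] $U_i=\{i\}$ (no interaction);
\item[{\bf (A2)}] $U_i=\{i,i+1\}$ (asymmetric interaction);
\item[{\bf (A3)}] $U_i=\{i-1,i,i+1\}$ (symmetric interaction).
\end{itemize}
For a vector of heights $x\in\Z^n$ put
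$$
u_i=\sum_{j\in U_i}x_j,\qquad Z=\sum_{i=1}^n\beta^{u_i},\qquad
p_i=\frac{\beta^{u_i}}{Z}.
$$
We call $u_i$ the {\em potential} of site $i$. The {\em growth process}
$\xi(t)$, $t=0,1,\dots$, starts anywhere in $\Z_+^n$ and jumps from $x$ to
$x+e_i$ with probability $p_i$, where $e_i$ is the $i$-th unit vector. We then
say that site $i$ is {\em chosen}. The values of the above quantities at
$x=\xi(t)$ are written $u_i(t)$, $Z(t)$, $p_i(t)$, and $\F_t$ is the history up
to time $t$.

Shcherbakov and Volkov~\cite{SV} introduced this process as a model of
cooperative sequential adsorption; see~\cite{Evans} for the physical background
and~\cite{Survey} for a survey of related models. Under {\bf (A1)} it is an urn
with exponential reinforcement, as in~\cite{Davis}.

\subsection{Stability}

The $p_i$ do not change when one constant is added to all heights. Hence the
{\em process of differences}
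$$
\zeta(t)=\bigl(\xi_1(t)-\xi_n(t),\dots,\xi_N(t)-\xi_n(t)\bigr)
$$
is a Markov chain on $\Z^N$. It is irreducible, since each of the steps
$e_1,\dots,e_N$ and $-(1,\dots,1)$ always has positive probability. Transience
of $\zeta$ is therefore equivalent to $|\zeta(t)|\to\infty$ almost surely
(a.s.).

\begin{dfn}
Following~\cite{SV}, we call $\zeta$ {\em ergodic}, and the growth process
{\em stable}, when $\zeta$ is positive recurrent.
\end{dfn}

For $N=2$ the process $\zeta$ is planar. By a {\em visit} to a half-axis we
mean a maximal run of consecutive times spent on it.

\begin{dfn}
A planar process is {\em essentially a clockwise spiral} if its norm tends to
infinity and, from some time on, it visits the positive horizontal, negative
vertical, negative horizontal and positive vertical half-axes in this cyclic
order forever, turning clockwise by $\pi/2$ from each visit to the next.
\end{dfn}

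This is Definition~3 of~\cite{SV}, with consecutive times on a half-axis
counted once, as in the proof given there. The convention is necessary: under
{\bf (A2)} with $\beta>1$, the chain steps from $(a,0)$, $a>0$, to $(a+1,0)$
with probability more than $1/3$.

\subsection{Results}

The following are Theorems 1--3 of~\cite{SV}.

\begin{thm}\label{T1}
Assume {\bf (A1)}. Then $\zeta$ is ergodic for $0<\beta<1$ and transient for
$\beta>1$.
\end{thm}

\begin{thm}\label{T2}
Assume {\bf (A2)}.
\begin{itemize}
\item[(1)] For $N=2$ and $0<\beta<1$ the chain $\zeta$ is ergodic. In
particular, a.s.\ all three heights coincide infinitely often.
\item[(2)] For $\beta>1$ and every $N\ge2$ the chain $\zeta$ is transient. When
$N=2$, a.s.\ it is essentially a clockwise spiral, and all three heights
coincide only finitely often.
\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Assume {\bf (A3)} and $N\ge3$. Then $\zeta$ is transient for every
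$\beta\ne1$. When $\beta>1$, there is a.s.\ a site $k$ such that $k-1$ and $k$
are the only sites whose heights tend to infinity, and
$$
\lim_{t\to\infty}\frac{\xi_k(t)}{\xi_{k-1}(t)}=\beta^c,\qquad
c=\lim_{t\to\infty}\bigl[\xi_{k+1}(t)-\xi_{k-2}(t)\bigr]\in\Z .
$$
\end{thm}

In~\cite{SV}, Theorem~\ref{T2}(1) rests on a region-by-region study of the sign
of a polynomial in two variables. The spiral is obtained from estimates in six
sectors. Theorem~\ref{T3} for $\beta<1$ is proved by constructing an
alternating profile, separately for even and odd cycles. We know of no later
proofs of these parts. The localisation in Theorem~\ref{T3} was extended to
site-dependent parameters by Costa, Menshikov, Shcherbakov and
Vachkovskaia~\cite{CMSV}, and to arbitrary graphs by Menshikov and
Shcherbakov~\cite{MS}, whose proof is the simplest earlier one we know.

Here Theorem~\ref{T1} and the transience in Theorem~\ref{T3} come from the
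single identity~(\ref{identity}). Theorem~\ref{T2}(1) comes from a Lyapunov
function whose drift is a constant minus a sum of positive terms. For
Theorem~\ref{T2}(2) we prove escape at linear speed. This is stronger than
transience, and it reduces the spiral to one application of the
Borel--Cantelli lemma and a pathwise argument.

Several ingredients have precedents. Exponentials of quadratic forms like the
one in Lemma~\ref{Lquad} are the reversible measures of the related
birth-and-death systems in~\cite{SV15,JSV}. A sum of exponentials of linear
forms is already the Lyapunov function for Theorem~\ref{T2}(1) in~\cite{SV},
though a different one. Following $\log Z$ by means of the convexity of
$s\mapsto\beta^s$ is familiar from the analysis of exponential
weights~\cite{FS}. In Lemma~\ref{Lclique}, the idea of starting from a site of
largest potential is from~\cite{SV}, and the infinite product is the one used
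in~\cite{MS}. We apply it to a single site, which removes the need for the
clique-selection algorithm and the auxiliary path measure of~\cite{MS}.

We use no result from these papers. The textbook facts {\bf (C1)}--{\bf (C5)}
that we do use are stated in Section~\ref{crit}.

\section{Proofs}

A function of $x\in\Z^n$ that is unchanged by adding a constant to all
coordinates is regarded as a function on the state space of $\zeta$. For such a
function we write $Pf(x)=\sum_i p_i\,f(x+e_i)$.

\subsection{Proof of Theorem~\ref{T1}}

We set this up for {\bf (A1)} and {\bf (A3)} together. Let $d=|U_i|$. In both
cases the matrix $B$ with entries $B_{ij}={\bf 1}_{\{j\in U_i\}}-d/n$ is
symmetric and has zero row sums. Thus
$$
v=Bx,\qquad Q=\tfrac12\,x\cdot Bx,\qquad W=\sum_i\beta^{v_i},\qquad
f=\beta^{-Q}
$$
are functions of the differences. Since $u_i-v_i$ does not depend on $i$, we
have $p_i=\beta^{v_i}/W$. Also $Q(x+e_i)=Q(x)+v_i+\frac12(1-d/n)$. The factor
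$\beta^{v_i}$ therefore cancels in the product $p_i\,f(x+e_i)$, and summing
over $i$ gives
\begin{equation}\label{identity}
Pf=\frac{K}{W}\,f,\qquad\text{where } K=n\beta^{-(1-d/n)/2}.
\end{equation}
In particular, $Pf\le f/2$ outside the set $M=\{W\le2K\}$.

\begin{lemma}\label{Lquad}
Assume {\bf (A1)} or {\bf (A3)}, and let $\beta\ne1$.
\begin{itemize}
\item[(a)] Both $v$ and $Q$ are bounded on $M$.
\item[(b)] If $Q(x)\log\beta>0$ for some $x\in\Z^n$, then $\zeta$ is transient.
\end{itemize}
\end{lemma}

\noindent{\sf Proof.} (a) On $M$ the numbers $v_i\log\beta$ are at most
$\log(2K)$. Their sum is zero, so they are also bounded below. Expanding $x$ in
an orthonormal eigenbasis of $B$ gives $|x\cdot Bx|\le C|Bx|^2$, where $C$ is
any constant with $|\lambda|\le C\lambda^2$ for all eigenvalues $\lambda$ of
$B$. So $Q$ is bounded on $M$ too.

(b) By (a) there is an $a>0$ with $f\ge a$ on $M$. Put $g=\min(f,a)$. Then
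$$
Pg\le\min(Pf,a)\le g
$$
everywhere: on $M$ because $g=a$, and outside $M$ because $Pf\le f$. For the
given $x$ we have $f(mx)=\beta^{-m^2Q(x)}\to0$ as $m\to\infty$. Thus the
positive function $g$ is not constant, and {\bf (C2)} applies. \Cox

Now assume {\bf (A1)}. Then $v_i=x_i-\bar x$, where $\bar x$ is the average
height, and $Q=\frac12\sum_i v_i^2$. If $\beta>1$, then $\zeta$ is transient by
Lemma~\ref{Lquad}(b), because $Q(e_1)>0$. If $\beta<1$, then $f\ge1$, so
$Pf-f\le-1/2$ outside $M$. By Lemma~\ref{Lquad}(a) the differences
$x_i-x_n=v_i-v_n$ take finitely many values on $M$. Hence $\zeta$ is ergodic by
{\bf (C1)}. \Cox

\subsection{Proof of Theorem~\ref{T2}}

When $n=3$ we have $u_{i+1}=x_1+x_2+x_3-x_i$, so that
\begin{equation}\label{three}
p_{i+1}=\frac{\beta^{-x_i}}{\beta^{-x_1}+\beta^{-x_2}+\beta^{-x_3}} .
\end{equation}

\subsubsection{Proof of part (1)}

Let $r_i=p_i/p_{i+1}=\beta^{x_i-x_{i-1}}$ and
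$$
F=\sum_{i=1}^3\bigl(\beta r_i+2r_i^{-1}\bigr).
$$
The ratio $r_i$ is multiplied by $\beta$ with probability $p_i$, is divided by
$\beta$ with probability $p_{i-1}$, and otherwise stays the same. Therefore
\begin{align*}
Pr_i-r_i&=(1-\beta)\Bigl(\frac{p_{i-1}p_i}{\beta p_{i+1}}
 -\frac{p_i^2}{p_{i+1}}\Bigr),\\
P(r_i^{-1})-r_i^{-1}&=(1-\beta)\Bigl(\frac{p_{i+1}}{\beta}
 -\frac{p_{i-1}p_{i+1}}{p_i}\Bigr).
\end{align*}
The sums over $i$ of $p_{i-1}p_i/p_{i+1}$ and of $p_{i-1}p_{i+1}/p_i$ consist of
the same three terms. Hence
$$
PF-F=(1-\beta)\Bigl(\frac2\beta-R\Bigr),\qquad
R=\sum_{i=1}^3\Bigl(\beta\,\frac{p_i^2}{p_{i+1}}
 +\frac{p_ip_{i+1}}{p_{i+2}}\Bigr).
$$
Consider the set $\{R\le 2/\beta+1\}$, and at each of its points take $i$ with
$p_i\ge1/3$. The first term in the $i$-th summand of $R$ keeps $p_{i+1}$ away
from zero, and then the second term keeps $p_{i+2}$ away from zero. So all
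$r_j$ are bounded above and away from zero on this set, which is therefore
finite. Outside it $PF-F\le-(1-\beta)$, and $\zeta$ is ergodic by {\bf (C1)}.
In particular, it returns to the origin infinitely often. \Cox

\subsubsection{Proof of part (2)}

Let $\Delta(t)=\max_i\xi_i(t)-\min_i\xi_i(t)$. The next lemma gives transience
for all $N\ge2$, and shows that all heights coincide only finitely often.

\begin{lemma}\label{Lspeed}
Assume {\bf (A2)} and $\beta>1$. There is an $\eps>0$ such that a.s.\
$\Delta(t)\ge\eps t$ for all large $t$.
\end{lemma}

\noindent{\sf Proof.} Put $s_i=p_{i-1}+p_i$, so that $\sum_is_i=2$. Choosing
site $i$ raises $u_{i-1}$ and $u_i$ by one, and so multiplies $Z$ by
$1+(\beta-1)s_i$. By convexity, $1+(\beta-1)s\ge\beta^s$ on $[0,1]$, strictly
on $(0,1)$. The expected increment of $\log_\beta Z$ is thus
$$
\gamma(p)=\sum_ip_i\log_\beta\bigl(1+(\beta-1)s_i\bigr)
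\ \ge\ \sum_ip_is_i=\frac12\sum_is_i^2\ \ge\ \frac2n .
$$
Equality in the last step requires $s_i=2/n\in(0,1)$ for all $i$, and then the
first inequality is strict. So $\gamma>2/n$ on the whole closed simplex of
probability vectors. By compactness, $\gamma\ge2/n+3\eps$ for some $\eps>0$.

The increments of $\log_\beta Z(t)$ lie in $[0,1]$, so {\bf (C3)} gives
$\liminf t^{-1}\log_\beta Z(t)\ge2/n+3\eps$ a.s. Since
$\log_\beta Z(t)\le2\max_i\xi_i(t)+\log_\beta n$, we get
$$
\liminf_{t\to\infty}\ t^{-1}\max_i\xi_i(t)\ge\frac1n+\frac{3\eps}2 .
$$
On the other hand, $\min_i\xi_i(t)\le t/n+O(1)$. \Cox

The next lemma will also be used for Theorem~\ref{T3}. Let $S$ be the random,
non-empty set of sites that are chosen infinitely often, and let
$S^*=\{i:\ S\subseteq U_i\}$.

\begin{lemma}\label{Lfreq}
Let $\beta>1$, with any of the three neighbourhoods. Almost surely on the event
$\{S^*\ne\emptyset\}$, for each $i$ the sequences $p_i(t)$ and $\xi_i(t)/t$ have
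a common limit, which is positive if and only if $i\in S^*$. In particular,
$S^*\subseteq S$.
\end{lemma}

\noindent{\sf Proof.} The sequence $u_i(t)-t$ drops by one when a site outside
$U_i$ is chosen, and otherwise does not move. It is therefore eventually
constant if $i\in S^*$, and tends to $-\infty$ if not. So
$p_i(t)=\beta^{u_i(t)-t}/\sum_j\beta^{u_j(t)-t}$ converges as stated. By
{\bf (C3)}, $\xi_i(t)-\sum_{s<t}p_i(s)=o(t)$ a.s. \Cox

It remains to prove that $\zeta$ spirals when $n=3$. Call a site of maximal
height a {\em leader}. If $i$ is a leader at time $t$, then
$p_{i+1}(t)\le\beta^{-\Delta(t)}$ by~(\ref{three}). These bounds are a.s.\
summable by Lemma~\ref{Lspeed}. By {\bf (C4)}, from some random time on,
\begin{equation}\label{rule}
\text{$\Delta(t)>0$, and site $i+1$ is never chosen while $i$ is a leader.}
\end{equation}
We work after this time and make two observations.

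First, if $i$ and $i+1$ are both leaders, then (\ref{rule}) excludes $i+1$ and
$i+2$. So $i$ is chosen and becomes the only leader.

Second, while $i$ is the only leader, $\xi_{i+1}$ is frozen, so this period can
end only when $\xi_{i-1}$ draws level with $\xi_i$. It does end. Otherwise
$S\subseteq\{i-1,i\}=U_{i-1}$, that is, $i-1\in S^*$. Lemma~\ref{Lfreq} then
gives $i-1\in S$. As $i-1\notin U_i$, we get $i\notin S^*$, and so
$\xi_i(t)/t\to0$. But a leader has height at least $t/3$.

Consequently the trajectory eventually splits into stages labelled
$i=1,3,2,1,3,2,\dots$. Stage $i$ starts with leaders $i$ and $i+1$, ends with
leaders $i-1$ and $i$, and has $i$ as the only leader in between. During it
$\xi_{i-1}-\xi_{i+1}$ rises, by steps of $0$ or $1$, from a negative value to a
positive one, so it vanishes on exactly one run of consecutive times. Thus in
stage $i$ the process $\zeta$ crosses the sector where $i$ leads and visits
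three rays, once each and in order. Their directions are as follows.
$$
\begin{array}{c|ccc}
i&\xi_i=\xi_{i+1}>\xi_{i-1}&\xi_i>\xi_{i+1}=\xi_{i-1}&\xi_i=\xi_{i-1}>\xi_{i+1}\\
\hline
1&(1,1)&(1,0)&(0,-1)\\
3&(0,-1)&(-1,-1)&(-1,0)\\
2&(-1,0)&(0,1)&(1,1)
\end{array}
$$
Read row by row, the directions make one clockwise turn and include all four
half-axes. Since $|\zeta(t)|\to\infty$, the process is essentially a clockwise
spiral. \Cox

\subsection{Proof of Theorem~\ref{T3}}

\subsubsection{Proof of Theorem~\ref{T3} for $\beta>1$}

Call two sites $i,j$ {\em distant} if $j\notin U_i$. Under {\bf (A3)} this
relation is symmetric.

\begin{lemma}\label{Lclique}
Almost surely, $S$ contains no two distant sites.
\end{lemma}

\noindent{\sf Proof.} Fix a set $A$ containing two distant sites. Let $E_T$ be
the event that after time $T$ only sites of $A$ are chosen, each of them
infinitely often. Put
$$
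h(m)=\prod_{l\ge m}\bigl(1+n\beta^{-l}\bigr)^{-1}\in(0,1),
\qquad\text{so that}\quad h(m+1)-h(m)=n\beta^{-m}h(m).
$$
We claim that $\P(E_0)\le1-h(0)$ for every initial state. Given this, the
Markov property yields $\P(E_T\mid\F_t)\le\P(E_t\mid\F_t)\le1-h(0)$ for all
$t\ge T$. Then $\P(E_T)=0$ by {\bf (C5)}, and so $\P(S=A)=0$, as required.

To prove the claim, consider the sites of $A$ that are distant from some site
of $A$, and let $k$ be one of them with the largest initial potential. The set
$D=A\setminus U_k$ is non-empty, and $u_j(0)\le u_k(0)$ for all $j\in D$. Let
$m_t=\xi_k(t)-\xi_k(0)$, and let $\sigma$ be the first time at which some site
outside $U_k$ has grown. For $t<\sigma$ and $j\in D$ we have $u_k(t)=u_k(0)+t$
and $u_j(t)\le u_j(0)+t-m_t$. Hence
$$
\sum_{j\in D}p_j(t)\le n\beta^{-m_t}p_k(t)\qquad\text{for } t<\sigma .
$$
Let $Y_t=h(m_t)$ if no site of $D$ has grown by time $t$, and $Y_t=0$
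otherwise. On $\{t<\sigma\}$,
$$
\E[Y_{t+1}-Y_t\mid\F_t]
=h(m_t)\Bigl(n\beta^{-m_t}p_k(t)-\sum_{j\in D}p_j(t)\Bigr)\ge0 .
$$
So $Y_{t\wedge\sigma}$ is a submartingale with values in $[0,1]$. On $E_0$ the
time $\sigma$ is finite and the site that has just grown belongs to $D$, so
$Y_\sigma=0$. Therefore
$h(0)\le\E\lim_tY_{t\wedge\sigma}\le1-\P(E_0)$. \Cox

Lemma~\ref{Lclique} says that $S\subseteq S^*$, so $S=S^*$ by
Lemma~\ref{Lfreq}. As $n\ge4$, any three sites include a distant pair. Hence
$S$ is a single site or a pair of adjacent sites. A single site is impossible,
because $S=\{k\}$ gives $S^*=U_k\ne S$. So $S=\{k-1,k\}$ for some $k$. Neither
$k+1$ nor $k-2$ lies in $S$, so the integer
$u_k(t)-u_{k-1}(t)=\xi_{k+1}(t)-\xi_{k-2}(t)$ is eventually a constant $c$. By
Lemma~\ref{Lfreq},
$$
\lim_{t\to\infty}\frac{\xi_k(t)}{\xi_{k-1}(t)}
=\lim_{t\to\infty}\frac{p_k(t)}{p_{k-1}(t)}=\beta^c .
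$$
Finally, $\xi_k(t)-\xi_{k+1}(t)\to\infty$, so $\zeta$ is transient. \Cox

\subsubsection{Proof of Theorem~\ref{T3} for $0<\beta<1$}

Take $x=(1,-2,1,0,\dots,0)$. Its coordinates sum to zero and $n\ge4$, so
$$
Q(x)=\frac12\sum_ix_i^2+\sum_ix_ix_{i+1}=3-4=-1 .
$$
Thus $Q(x)\log\beta>0$, and $\zeta$ is transient by Lemma~\ref{Lquad}(b). \Cox

\begin{rema}
Replace the cycle by any finite connected regular graph that is not complete,
and let $U_i$ consist of $i$ and its neighbours. Identity~(\ref{identity}) and
Lemma~\ref{Lquad} hold unchanged. We have $Q(e_1)>0$, while the values $1,-2,1$
placed on an induced path with three vertices give $Q=-1$. So $\zeta$ is
transient for all $\beta\ne1$ on every such graph.
\end{rema}

\section{Criteria}\label{crit}

In the first two statements $P$ is the transition operator of an irreducible
Markov chain $X_t$ on a countable set. Aperiodicity is not required.

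\begin{itemize}
\item[{\bf (C1)}] (Foster's criterion; \cite[Theorem 2.6.4]{MPW}.) Suppose that
$f\ge0$, that $Pf$ is finite everywhere, and that $Pf-f\le-\eps$ outside a
finite set for some $\eps>0$. Then the chain is positive recurrent.
\item[{\bf (C2)}] If $Pg\le g$ for some non-constant function $g\ge0$, then the
chain is transient. Indeed, the supermartingale $g(X_t)$ converges a.s.,
whereas a recurrent chain visits every state infinitely often.
\end{itemize}

The remaining statements hold for any filtration $(\F_t)$; see
\cite[Chapters 12 and 14]{W}.

\begin{itemize}
\item[{\bf (C3)}] (Strong law for martingales.) If $V_t$ is adapted and has
uniformly bounded increments, then a.s.\
$V_t-\sum_{s<t}\E[V_{s+1}-V_s\mid\F_s]=o(t)$.
\item[{\bf (C4)}] (Conditional Borel--Cantelli lemma.) Let $G_t\in\F_{t+1}$.
Almost surely on the event $\{\sum_t\P(G_t\mid\F_t)<\infty\}$, only finitely
many $G_t$ occur.
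\item[{\bf (C5)}] (L\'evy's zero--one law.) If $G\in\sigma(\bigcup_t\F_t)$, then
$\P(G\mid\F_t)\to{\bf 1}_G$ a.s.
\end{itemize}

\end{document}
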